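# A short proof of the Nachman–Tamasan–Veras theorem on conductivity imaging with electrodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nachman, Tamasan and Veras showed that, in the complete electrode model, the magnitude of one current density determines the current, and determines the potential and conductivity up to a local reparametrization. Their proof analyzes the minimizers of a weighted least gradient problem. We give a half-page proof that uses a single test function. Its main step needs neither continuity of the conductivity nor nonvanishing of the current. We then use the closed 1-forms $h(u,v)\,du$ to give a short proof of their uniqueness theorem under weaker hypotheses, and to carry the reparametrization across critical points.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. The electrodes $e_0,\dots,e_N\subset\partial\Omega$ are disjoint sets of positive surface measure, with union $E$. They carry real impedances $z_k$ with $\operatorname{ess\,inf}_{e_k}z_k>0$, and net currents $I_k$ with $\sum I_k=0$. As in the forward problem of [NTV], conductivities are measurable, bounded, and bounded away from zero.

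The complete electrode model [SCI] for $(u,U)\in H^1(\Omega)\times\mathbb R^{N+1}$ is

$$
\nabla\cdot\sigma\nabla u=0\ \text{ in }\Omega,\qquad \sigma\partial_\nu u=0\ \text{ on }\partial\Omega\setminus E,
$$

$$
u+z_k\sigma\partial_\nu u=U_k\ \text{ on }e_k,\qquad \int_{e_k}\sigma\partial_\nu u=I_k .
$$

As usual, this is understood in the weak form given by Green's formula: for all $(f,F)\in H^1(\Omega)\times\mathbb R^{N+1}$,

$$
\int_\Omega\sigma\nabla u\cdot\nabla f+\sum_k\int_{e_k}\frac{(u-U_k)(f-F_k)}{z_k}=\sum_kI_kF_k. \tag{1}
$$

The normalization $\sum U_k=0$ plays no role below.

Throughout, $(u,U)$ and $(v,V)$ solve (1) for conductivities $\sigma$ and $\tilde\sigma$, with the same electrodes, impedances and net currents. Put

$$
J=\sigma\nabla u,\qquad \tilde J=\tilde\sigma\nabla v .
$$

If $\sigma,\tilde\sigma\in C^\alpha(\Omega)$, interior elliptic regularity gives $u,v\in C^1(\Omega)$ [GT, §8.11]. We then write $S=\{\nabla u=0\}$ for the critical set.

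### 1.2 The main theorem

**Theorem 1.** *Suppose $|J|=|\tilde J|$ a.e. in $\Omega$.*

*(i) Then $J=\tilde J$ a.e. in $\Omega$, and $u-U_k=v-V_k$ a.e. on each $e_k$.*

*(ii) If $\sigma,\tilde\sigma\in C^\alpha(\Omega)$, then for every $x^0\in\Omega\setminus S$ there are a neighborhood $O$ of $x^0$ and a function $\varphi\in C^1(u(O))$, with $\varphi'>0$, such that*

$$
v=\varphi\circ u,\qquad \tilde\sigma=\frac{\sigma}{\varphi'\circ u} \tag{2}
$$

*in $O$. Both identities also hold on every connected component of a level set of $u$ in $\Omega\setminus S$ that meets $O$.*

This is the main result of Nachman, Tamasan and Veras together with their phase retrieval corollary [NTV, Theorem 3.1 and Corollary 3.2]. They assume in both parts that the conductivities are Hölder continuous and that $|J|>0$ a.e.

In the last sentence of (ii), components are taken within $\Omega\setminus S$, as in their proof. Their statement can also be read as allowing components that contain critical points. Theorem 3 below treats that stronger reading.

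### 1.3 Previous proofs

Kim, Kwon, Seo and Yoon [KKSY] showed non-uniqueness for the analogous Neumann problem. Nachman, Tamasan and Timonov [NTT] introduced the least gradient approach for Dirichlet data.

The proof in [NTV] adapts that approach. It constructs a weighted least gradient functional with electrode terms, proves that both potentials minimize it, and computes the minimum. It then examines two equality cases, obtains parallel gradients with an unknown multiplier, and constructs $\varphi$. The identity $J=\tilde J$ comes last, by a density argument.

Later work is also variational. Moradifam [M] recovers the current for Neumann data by Fenchel duality, and Tamasan and Timonov [TT] study a regularized least gradient problem. To my knowledge, the proof in [NTV] is the simplest one previously available for the electrode model.

### 1.4 What is new

We reverse the order of the argument. Testing with the difference of the two solutions gives a vanishing sum of squares, which is all of (i). The multiplier is then explicitly $\sigma/\tilde\sigma$, and (ii) follows by using $u$ as a coordinate, as in [NTV]. No functional, minimality statement, equality-case analysis or density argument is needed. **Section 2 contains the entire proof.**

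The remaining sections prove two further results. Call an electrode *thick* if it lies in the closure of its interior relative to $\partial\Omega$. The standing assumption in [NTV, §1] is that each electrode is a Lipschitz domain in $\partial\Omega$. Such electrodes are thick and connected.

In Theorems 2 and 3 we assume, as in [NTV], that

$$
\sigma,\tilde\sigma\in C^\alpha(\Omega),\qquad |J|=|\tilde J|>0\ \text{ a.e.} \tag{H}
$$

The potentials are continuous on $\overline\Omega$; see Section 3.

**Theorem 2 (unique determination).** *Assume (H) and that the electrodes are thick. Let $\Gamma\subset\partial\Omega$ be a nonempty set such that $A=\Gamma\cup E$ is connected. Suppose that either*

*(a) $\Omega$ is simply connected, or*

*(b) $d\in\{2,3\}$ and every component of $\partial\Omega\setminus A$ is simply connected.*

*If $u=v$ on $\Gamma$, then $u=v$ on $\overline\Omega$ and $\sigma=\tilde\sigma$ in $\Omega$.*

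Case (b) contains the main uniqueness result of [NTV, Theorem 4.3]. That result also requires a $C^2$ boundary, $C^2$ impedances, and conductivities that are $C^2$ near the boundary. Its proof uses $H^{3-\epsilon}$ boundary regularity, Hopf's lemma, and the geometry of regular level surfaces. We use none of these.

**Theorem 3 (across critical points).** *Assume (H). Let $K$ be a connected component of a level set of $u$ in $\Omega$, with critical points allowed.*

*(a) If the electrodes are thick and connected, then $v$ and $\sigma/\tilde\sigma$ are constant on $K$. Hence both identities in (2) hold on $K$ whenever $K$ meets $O$.*

*(b) For arbitrary electrodes, $v$ is constant on $K$. So is $\sigma/\tilde\sigma$, provided the value of $v-u$ on $K$ is not one of the numbers $V_k-U_k$.*

Thus the stronger reading also holds under the standing assumption of [NTV]. I do not know whether the proviso in (b) can be removed for arbitrary measurable electrodes. The argument in [NTV] differentiates along level sets within $\Omega\setminus S$, and so does not address passage through critical points for any class of electrodes.

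## 2. Proof of Theorem 1

**(i)** Subtract the two copies of (1) and take $(f,F)=(u-v,U-V)$. The right-hand sides cancel, leaving

$$
\int_\Omega (J-\tilde J)\cdot\Big(\frac J\sigma-\frac{\tilde J}{\tilde\sigma}\Big)+\sum_k\int_{e_k}\frac{\big((u-U_k)-(v-V_k)\big)^2}{z_k}=0. \tag{3}
$$

Since $|J|=|\tilde J|$, the first integrand equals

$$
\Big(\frac1\sigma+\frac1{\tilde\sigma}\Big)\big(|J|^2-J\cdot\tilde J\big)=\frac12\Big(\frac1\sigma+\frac1{\tilde\sigma}\Big)|J-\tilde J|^2. \tag{4}
$$

So (3) is a sum of integrals of squares with positive weights, and every square vanishes a.e.

**(ii)** Put $\mu=\sigma/\tilde\sigma$. By (i) and continuity, $dv=\mu\,du$ in $\Omega$.

Since $du(x^0)\ne0$, we can complete $u$ to $C^1$ coordinates $(u,y_2,\dots,y_d)$ that map a neighborhood $O$ of $x^0$ onto a box. In these coordinates, $dv=\mu\,du$ says that $\partial v/\partial y_i=0$ and $\partial v/\partial u=\mu$. Hence $v=\varphi(u)$ and $\mu=\varphi'(u)$ in $O$, which is (2).

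The same holds near every point of $\Omega\setminus S$. Therefore $v$ and $\mu$ are locally constant on each level set of $u$ in $\Omega\setminus S$, and so are constant on its components. Thus (2) extends to every component that meets $O$. ∎

**Remark.** Testing with the difference of two solutions is the classical monotonicity method. Identities like (4) are familiar from equations of minimal surface type; see [CHMY, §5].

The same computation gives stability. If $|J|$ and $|\tilde J|$ differ, the first integrand in (3) is the right side of (4) plus $\frac12(\sigma^{-1}-\tilde\sigma^{-1})(|J|^2-|\tilde J|^2)$. Hence, if $m\le\sigma,\tilde\sigma\le M$,

$$
\|J-\tilde J\|_{L^2}^2\le\frac{M-m}{2m}\,\big\||J|^2-|\tilde J|^2\big\|_{L^1}.
$$

For stability with Dirichlet data, see [LM].

## 3. Preliminaries for Theorems 2 and 3

Assume (H) from now on. Homology and cohomology have real coefficients. We use two general facts.

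**Continuity up to the boundary** (De Giorgi–Nash theory; see [N]). Let $\Omega$ be a bounded Lipschitz domain, let $\sigma$ be bounded, measurable and uniformly positive, and let $\beta,g\in L^\infty(\partial\Omega)$. Then every $H^1$ weak solution of

$$
\nabla\cdot\sigma\nabla u=0,\qquad \sigma\partial_\nu u+\beta u=g
$$

is continuous on $\overline\Omega$.

Take $\beta=1/z_k$ and $g=U_k/z_k$ on $e_k$, and $\beta=g=0$ elsewhere. This gives $u\in C(\overline\Omega)$, and likewise $v\in C(\overline\Omega)$.

**Topology of Lipschitz domains** (see [B], [Ha]). The set $\overline\Omega$ is a compact topological manifold whose boundary is bicollared in $\mathbb R^d$. Consequently $b:=\dim H^1(\Omega)$ is finite. Also, for relatively open $W\subset\overline\Omega$, the inclusion $W\cap\Omega\to W$ is a homotopy equivalence.

Now put

$$
w=v-u,\qquad \lambda=\frac{\sigma}{\tilde\sigma}-1,\qquad c_k=V_k-U_k .
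$$

Theorem 1 gives $dw=\lambda\,du$ in $\Omega$, and $w=c_k$ a.e. on $e_k$. If $e_k$ is thick, continuity gives $w=c_k$ on all of $\overline{e_k}$. For any other electrode, we arrange this by deleting a null set from it.

The key observation is that **for every $h\in C^1(\mathbb R^2)$, the form $\omega=h(u,w)\,du$ is closed.** Indeed, approximating $u$ and $w$ by smooth functions in $C^1_{\rm loc}$ gives

$$
d\omega=\partial_2h(u,w)\,dw\wedge du
$$

in distributions, and $dw\wedge du=\lambda\,du\wedge du=0$.

Thus $\omega$ has local $C^1$ primitives and defines a class in $H^1(\Omega)$. If this class vanishes, then $\omega=d\psi$ with $\psi\in C^1(\Omega)$. In that case $\nabla\psi\in L^2(\Omega)$, because $h(u,w)$ is bounded.

We will build test functions from such primitives and use the following case of (1):

$$
\int_\Omega\sigma\nabla u\cdot\nabla f=0\qquad\text{if }f\in H^1(\Omega)\text{ vanishes near }\overline E. \tag{5}
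$$

The underlying picture is the Reeb graph of $u$. A related use of 1-forms for maps of rank one appears in [WY]. No result about either is needed here.

## 4. Proof of Theorem 2

The topological hypothesis enters only through the next lemma.

**Lemma 4.** *Under (a) or (b), the restriction $H^1(\overline\Omega)\to H^1(W)$ is injective for every relatively open $W\subset\overline\Omega$ containing $\overline A$.*

*Proof.* Under (a), $H^1(\overline\Omega)=0$. Assume (b), and write $\Sigma=\partial\Omega$.

If $d=2$, then $\Sigma$ is a finite union of disjoint Jordan curves, and $A$ lies in one of them. Any other would be a component of $\Sigma\setminus A$ that is not simply connected. So $\Sigma$ is a single curve, and (a) holds.

Let $d=3$. The Mayer–Vietoris sequence for $\mathbb R^3=\overline\Omega\cup(\mathbb R^3\setminus\Omega)$ shows that $H^1(\overline\Omega)\to H^1(\Sigma)$ is injective. It therefore suffices to show that a class $\xi\in H^1(\Sigma)$ vanishing on $\Sigma\cap W$ is zero.

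Such a class comes from $H^1(\Sigma,\Sigma\cap W)$. Since $\Sigma\setminus W$ is a compact subset of the open set $G=\Sigma\setminus\overline A$, it comes from $H^1_c(G)$. Its Poincaré dual in the closed oriented surface $\Sigma$ then comes from $H_1(G)$ [Ha, §3.3]. But every loop in $G$ lies in a component of $\Sigma\setminus A$, so it is contractible in $\Sigma$. Hence $\xi=0$. ∎

*Proof of Theorem 2.* The continuous function $w$ takes finitely many values on the connected set $A$, and vanishes on $\Gamma$. So $w=0$ on $\overline A$.

Fix $\varepsilon>0$. Let $W$ be the component of $\{x\in\overline\Omega:|w(x)|<\varepsilon\}$ that contains $\overline A$. The closed form

$$
\omega=(|w|-\varepsilon)_+^2\,du
$$

vanishes on the connected open set $W\cap\Omega$. By Lemma 4, $\omega=d\psi$, and we may take $\psi=0$ on $W\cap\Omega$. Using $f=\arctan\psi$ in (5) gives

$$
\int_\Omega\frac{\sigma\,(|w|-\varepsilon)_+^2\,|\nabla u|^2}{1+\psi^2}=0 .
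$$

Since $\varepsilon$ is arbitrary, $w\nabla u=0$ in $\Omega$. Hence $\nabla(w^2)=2\lambda w\nabla u=0$. So $w^2$ is constant, and therefore $w\equiv0$.

Finally, $\lambda\nabla u=\nabla w=0$. By (H) and continuity, $\lambda\equiv0$, that is, $\sigma=\tilde\sigma$. ∎

## 5. Proof of Theorem 3

We bound the number of values that $w$ and $\lambda$ can take on a whole level set of $u$.

Let $C=\{c_0,\dots,c_N\}$. For $\delta>0$, consider those components of

$$
\{x\in\overline\Omega:\operatorname{dist}(w(x),C)<\delta\}
$$

that meet $\overline E$. They are disjoint, relatively open, and cover the compact set $\overline E$. So there are finitely many, say $W_1,\dots,W_{n(\delta)}$. If the electrodes are thick and connected, then $n(\delta)\le N+1$ for every $\delta$.

**Lemma 5.** *Let $x_1,\dots,x_m\in\Omega\setminus S$ lie on one level set $\{u=s\}$. Suppose the numbers $w(x_j)$ are distinct and at distance greater than $\delta$ from $C$. Then $m<b+n(\delta)$.*

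*Proof.* Choose smooth functions $\chi_j$ on $\mathbb R$ with disjoint supports, vanishing within distance $\delta$ of $C$, such that $\chi_j=1$ near $w(x_j)$.

For small $\varepsilon>0$, each $x_j$ lies on a segment $\gamma_j\subset\Omega\setminus S$ along which $\chi_j(w)=1$ and $u$ increases from $s-2\varepsilon$ to $s+2\varepsilon$. Fix $\eta\in C_c^\infty(s-\varepsilon,s+\varepsilon)$ with integral $1$. For $a\in\mathbb R^m$, the closed form

$$
\omega_a=\eta(u)\sum_ja_j\chi_j(w)\,du
$$

vanishes on every $W_i\cap\Omega$ and satisfies $\int_{\gamma_j}\omega_a=a_j$.

Suppose $m\ge b+n(\delta)$. Exactness of $\omega_a$ imposes at most $b$ linear conditions on $a$. A primitive is constant on each $W_i\cap\Omega$, and equality of these constants imposes at most $n(\delta)-1$ further conditions. So for some $a\ne0$ we have $\omega_a=d\psi$ with $\psi=0$ near $\overline E$.

Put

$$
T(r)=\int_s^r\mathbf 1_{\{|\tau-s|>\varepsilon\}}\,d\tau .
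$$

Since $T\eta=0$, we have $T(u)\nabla\psi=0$. Using $f=T(u)\min(|\psi|,1)$ in (5) therefore gives

$$
\int_{\{|u-s|>\varepsilon\}}\sigma\min(|\psi|,1)\,|\nabla u|^2=0 .
$$

By continuity, $\psi$ vanishes at both ends of each $\gamma_j$. Thus every $a_j=0$, a contradiction. ∎

*Proof of Theorem 3.* Let $t$ be the value of $u$ on $K$. Let $P\subset\mathbb R^2$ be the set of values of $(w,\lambda)$ on $\{x\in\Omega:u(x)=t\}$.

Take points $y_1,\dots,y_m$ of this level set at which the values of $(w,\lambda)$ are distinct and lie outside $C\times\{0\}$. Choose balls $B_j\subset\Omega$ centered at $y_j$ whose images under $(w,\lambda)$ are pairwise disjoint and miss $C\times\{0\}$. We will find points in these balls to which Lemma 5 applies.

By (H), $u$ is not constant in $B_j$. By the strong maximum principle [GT, Theorem 8.19], some segment in $B_j$ joins $y_j$ to a point where $u>t$. The critical values of a $C^1$ function of one variable form a null set. So some $s>t$ is attained on each of these $m$ segments at a point $x_j\notin S$.

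By Theorem 1, near $x_j$ we have $w=g_j(u)$ and $\lambda=g_j'(u)$ for a $C^1$ function $g_j$. The pairs $(g_j(s),g_j'(s))$ are distinct and lie outside $C\times\{0\}$. Two $C^1$ functions that differ in value or in derivative at $s$ differ throughout a punctured neighborhood of $s$.

Hence, for $s'\ne s$ close to $s$, the numbers $g_j(s')$ are distinct and lie outside $C$. They are the values of $w$ at points $x_j'\in B_j\setminus S$ with $u(x_j')=s'$.

**(a)** Apply Lemma 5 to the $x_j'$ with $\delta$ small. It gives $m\le b+N$, so $P$ is finite. The continuous map $(w,\lambda)$ is therefore constant on the connected set $K$.

**(b)** Fix $\delta>0$, and suppose $\operatorname{dist}(w(y_j),C)>\delta$ for every $j$. Choose the balls so that this inequality persists in them. Lemma 5 then gives $m<b+n(\delta)$. Taking $\delta=1,\frac12,\frac13,\dots$ shows that only countably many points of $P$ have first coordinate outside $C$.

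Thus $w(K)$ is countable and connected, hence a single point. If that point is not in $C$, then $\lambda(K)$ is also countable and connected, hence a single point. ∎
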